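\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Merg}{\mathcal M_{\mathrm{erg}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rs}{\mathrm s}
\newcommand{\ru}{\mathrm u}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exceptional sets: a short proof]
{Exceptional sets for surface diffeomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos and Gelfert proved that if a subset $A$ of a locally maximal set of a
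surface diffeomorphism has smaller dimension than a hyperbolic ergodic measure,
then the points whose orbits stay away from $A$ have at least the entropy and
the dimension of that measure. We give a short proof. The union of $A$ and its
exceptional set meets every orbit closure, whereas a count of words in a
horseshoe produces an orbit closure missing any given small set. So the two
sets cannot both be small. The argument also gives their results on full
entropy, dynamical dimension, basic sets, and Anosov maps.
\end{abstract}

\keywords{exceptional sets, Hausdorff dimension, topological entropy,
forbidden words}
\subjclass[2020]{37C45, 37D25, 37B40, 37B10}
\maketitle
\tableofcontents

\section{Introduction}

Almost every orbit of a hyperbolic toral automorphism is dense, and yet the
orbits that keep away from a prescribed point fill a set of full Hausdorff
dimension. Campos and Gelfert~\cite{CG} showed that a phenomenon of this kind
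persists for nonuniformly hyperbolic surface diffeomorphisms, with the point
replaced by any set of small dimension or small entropy. The purpose of this
note is to give a short proof of their theorems.

For a continuous map $f$ of a compact metric space $X$, write $\cO^+_f(x)$ for
the semi-orbit $\{f^k(x)\colon k\ge0\}$ and $\omega_f(x)$ for the
$\omega$-limit set of $x$.

\begin{definition}[Exceptional sets]
The \emph{exceptional set} and the \emph{limit exceptional set} of $A\subset X$
are
\[
 E^+_{f|X}(A)=\{x\in X\colon \overline{\cO^+_f(x)}\cap A=\emptyset\},\qquad
 I^+_{f|X}(A)=\{x\in X\colon \omega_f(x)\cap A=\emptyset\}.
\]
\end{definition}

The first set is contained in the second, so a lower bound for the first holds
for both.

\subsection{Main results}

Throughout, $f$ is a $C^{1+\varepsilon}$ diffeomorphism of a compact connected
Riemannian surface $M$. The set $W\subset M$ is compact, invariant, and
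\emph{locally maximal}: $W=\bigcap_{k\in\bZ}f^k(U)$ for some neighborhood $U$ of
$W$. The subset $A\subset W$ is arbitrary, and we abbreviate
$E^+(A)=E^+_{f|W}(A)$ and $I^+(A)=I^+_{f|W}(A)$. We write $\dimH Y$ for the
Hausdorff dimension of $Y\subset W$ and $h(f,Y)$ for its entropy in the sense of
Bowen. Our lettering of the theorems follows~\cite{CG}.

\begin{maintheorem}\label{thm:A}
If $h(f,A)<h(f|_W)$, then $h(f,E^+(A))=h(f,I^+(A))=h(f|_W)$.
\end{maintheorem}

Let $\Merg(W)$ be the set of ergodic invariant probability measures on $W$. Such
a measure $\mu$ is \emph{hyperbolic} if its Lyapunov exponents satisfy
$\chi^\rs(\mu)<0<\chi^\ru(\mu)$. Its dimension $\dimH\mu$ is the infimum of the
dimensions of the sets of full measure. The central result is the following.

\begin{maintheorem}\label{thm:B}
Let $\mu\in\Merg(W)$ be hyperbolic. If $\dimH A<\dimH\mu$, or if
$h(f,A)<h_\mu(f)$, then
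\[
 h(f,E^+(A))\ge h_\mu(f)\quad\text{and}\quad \dimH E^+(A)\ge\dimH\mu .
\]
\end{maintheorem}

This is slightly more than is stated in~\cite{CG}, where $W=\supp\mu$, the
hypothesis is the first one, and the entropy bound is for $I^+(A)$.

The \emph{dynamical dimension} $\DD(f|_W)$ is the supremum of $\dimH\mu$ over
all $\mu\in\Merg(W)$ of positive entropy.

\begin{maintheorem}\label{thm:C}
If $\dimH A<\DD(f|_W)$, then $\dimH E^+(A)\ge\DD(f|_W)$.
\end{maintheorem}

\subsection{Earlier work on exceptional sets}

The model result is Jarn\'ik's theorem~\cite{Jar} that the badly approximable
numbers have dimension one. Non-dense orbits of toral automorphisms were studied
by Dani~\cite{Dan}, and those of expanding and Anosov systems by
Urba\'nski~\cite{Urb}. Dolgopyat~\cite{Dol} treated general sets $A$ of small
entropy or dimension. He turned a cover of $A$ into a list of forbidden words
and bounded from below the entropy of the resulting subshift. Campos and Gelfert
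carried this over to rational maps~\cite{CG16} and to surface
diffeomorphisms~\cite{CG} by approximating from inside with uniformly hyperbolic
sets.

The proof in~\cite{CG} applies Dolgopyat's entropy estimate to Moran covers of a
horseshoe. It then transfers the entropy to an unstable leaf and converts it
into dimension there. Finally it adds the stable direction, by means of the
McCluskey--Manning formula, Lipschitz holonomies, and Marstrand's slicing
theorem.

Qu and Wang~\cite{QW} extended these results to average conformal systems. Under
the hypothesis $h(f,A)<h_\mu(f)$ they bound the dimension of $I^+(A)$ and leave
the case of $E^+(A)$ open for diffeomorphisms. On surfaces, Theorem~\ref{thm:B}
covers that case.

\subsection{Improved bounds in the uniformly hyperbolic case}

As in~\cite{CG}, we call $W$ \emph{basic} if it is also hyperbolic and $f|_W$ is
topologically mixing. In that case put
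\[
 d^\rs(W)=\max_{\nu\in\Merg(W)}\frac{h_\nu(f)}{|\chi^\rs(\nu)|}.
\]

\begin{maintheorem}\label{thm:D}
Let $W$ be basic and $\mu\in\Merg(W)$. If $\dimH A<\dimH\mu$, then
\[
 \dimH I^+(A)\ge d^\rs(W)+\frac{h_\mu(f)}{\chi^\ru(\mu)}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:E}
Let $f$ be Anosov, $W=M$, and $\mu\in\Merg(M)$. If $\dimH A<\dimH\mu$, then
\[
 \dimH I^+(A)\ge 1+\frac{h_\mu(f)}{\chi^\ru(\mu)}.
\]
\end{maintheorem}

For an SRB measure $h_\mu(f)=\chi^\ru(\mu)$, and these bounds become
$d^\rs(W)+1$ and $2$.

\subsection{Ingredients of the proof and organization}

We do not construct a large subset of $E^+(A)$. Instead we observe that
\[
 A\cup E^+(A)\ \text{ meets the closure of every semi-orbit,}
\]
since either $\overline{\cO^+_f(x)}$ meets $A$ or $x\in E^+(A)$. It is therefore
enough to find, for each small set, \emph{one} orbit closure that misses it. In
a horseshoe this only asks for one sequence avoiding a sparse list of words.
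None of the steps of~\cite{CG} listed above is then needed. The deep results
used for Theorem~\ref{thm:B} are Katok's horseshoe theorem and Young's dimension
formula, both of which are also used in~\cite{CG}.

The ingredients have the following sources. The use of horseshoes is
from~\cite{CG}, and the passage from covers to forbidden words is
from~\cite{Dol}. Lemma~\ref{lem:words} is Miller's criterion~\cite{Mil}, which
we prove by a counting argument known in combinatorics on words
(see~\cite{Ros} and its references). Badziahin, Harrap, Nesharim, and
Simmons~\cite[Theorem~4.6]{BHNS} deduce full dimension from nonemptiness in the
same manner for winning sets of the potential game. The contribution here is to
apply this reasoning to $A\cup E^+(A)$, with one notion of smallness that serves
for both entropy and dimension.

Section~\ref{sec:dim} recalls standard facts, Section~\ref{sec:horse} provides
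the horseshoes, and Section~\ref{sec:thin} contains the main argument. The
theorems are proved in Section~\ref{sec:proofs}.

\section{Dimension and entropy}\label{sec:dim}

The definitions of Hausdorff dimension and of Bowen's entropy~\cite{Bow} enter
only through the following covers.
\begin{itemize}
\item[(C1)] If $\dimH Y<t$ and $\eta>0$, then $Y$ has a countable cover
$\{U_i\}$ with numbers $r_i>0$ such that $\diam U_i\le r_i$ and
$\sum_i r_i^t<\eta$.
\item[(C2)] If $h(f,Y)<s$ and $\delta,\eta>0$, then $Y$ has a countable cover
$\{U_i\}$ with integers $n_i\ge1$ such that $\diam f^k(U_i)\le\delta$ for
$0\le k<n_i$ and $\sum_i e^{-sn_i}<\eta$.
\end{itemize}
Both quantities are nonnegative, monotone in $Y$, and unchanged by applying
$f^{\pm1}$ to $Y$. On a finite union each takes the largest of its values on the
pieces. Moreover $h(f,W)$ is the usual topological entropy $h(f|_W)$.

By the variational principle, $h(f|_W)=\sup\{h_\mu(f)\colon\mu\in\Merg(W)\}$. By
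Ruelle's inequality, an ergodic measure of positive entropy on a surface is
hyperbolic (see~\cite{KH} for both). For a hyperbolic ergodic measure, Young's
formula~\cite{You} reads
\begin{equation}\label{eq:young}
 \dimH\mu=h_\mu(f)\Big(\frac1{\chi^\ru(\mu)}+\frac1{|\chi^\rs(\mu)|}\Big).
\end{equation}

\section{Approximating horseshoes}\label{sec:horse}

We use Katok's theorem~\cite{Kat} in the following form.

\begin{theorem}[{\cite[Theorem~3.3]{ACW}}]\label{thm:katok}
Let $\mu$ be a hyperbolic ergodic measure of positive entropy and let
$\gamma>0$. The $\gamma$-neighborhood of $\supp\mu$ contains a transitive,
locally maximal, totally disconnected hyperbolic set $\Lambda$ with
$h(f|_\Lambda)>h_\mu(f)-\gamma$ and the following property. For some $n\ge1$,
all $x\in\Lambda$, $\star\in\{\rs,\ru\}$, and all unit vectors $v\in E^\star_x$,
\[
 \Big|\frac1n\log\|df^n_x(v)\|-\chi^\star(\mu)\Big|\le\gamma .
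\]
\end{theorem}

Let $\sigma$ be the shift on $\Sigma_q=\{1,\dots,q\}^{\bZ}$. It is convenient to
pass to an iterate of $f$ and a full shift.

\begin{lemma}\label{lem:horse}
Let $\mu\in\Merg(W)$ be hyperbolic, and let $0<\theta<h_\mu(f)$,
$a>\chi^\ru(\mu)$, and $b>|\chi^\rs(\mu)|$. There are integers $N\ge1$ and
$q\ge e^{N\theta}$ and a compact set $R\subset W$, invariant under $g=f^N$, such
that $g|_R$ is topologically conjugate to $\sigma|_{\Sigma_q}$ and
\[
 \|dg\|<e^{Na},\qquad \|dg^{-1}\|<e^{Nb}\qquad\text{on }R .
\]
\end{lemma}

\begin{proof}
Take $\Lambda$ from Theorem~\ref{thm:katok} with $\gamma$ small. Then
$h(f|_\Lambda)>\theta$, and $\Lambda\subset W$ by local maximality. The angle
between $E^\rs$ and $E^\ru$ is bounded below, so the two norm bounds hold on
$\Lambda$ for all large $N$. Since $\Lambda$ is totally disconnected,
$f|_\Lambda$ is conjugate to the shift on the bi-infinite paths of a finite
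strongly connected graph~\cite[Section~18.7]{KH}. The number $q_N$ of closed
paths of length $N$ based at a fixed vertex satisfies
$\limsup_N\frac1N\log q_N=h(f|_\Lambda)$. Choose a large $N$ with
$q=q_N\ge e^{N\theta}$, and let $R$ correspond to the free concatenations of
these $q$ paths.
\end{proof}

We call $R$ a \emph{$(\theta,a,b)$-horseshoe} and identify it with $\Sigma_q$.
Thus $x\in R$ is a sequence $(x_k)$, and $x_k=(g^k(x))_0$. By compactness, every
sufficiently small $\delta>0$ has the following two properties. We fix such a
$\delta$.
\begin{itemize}
\item[(H1)] If $x,x'\in R$ and $d(x,x')\le3\delta$, then $x_0=x'_0$.
\item[(H2)] On each closed ball of radius $2\delta$ centered in $R$, the map $g$
is $e^{Na}$-Lipschitz and $g^{-1}$ is $e^{Nb}$-Lipschitz.
\end{itemize}

The next lemma says that nearby points share many symbols.
Theorems~\ref{thm:A}--\ref{thm:C} need only the case $z=x$, $z'=x'$.

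\begin{lemma}\label{lem:symbols}
Let $x,x'\in R$ and $z,z'\in M$ satisfy $d(g^k(z),g^k(x))\le\delta$ and
$d(g^k(z'),g^k(x'))\le\delta$ for all $k\ge0$. If $0<r\le\delta$ and
$d(z,z')\le r$, then
\[
 x_k=x'_k\quad\text{for }\ 0\le k\le\frac{\log(\delta/r)}{Na}.
\]
The same holds with $g^{-1}$, $x_{-k}$, $x'_{-k}$, $b$ in place of
$g$, $x_k$, $x'_k$, $a$.
\end{lemma}

\begin{proof}
For $k$ in this range, (H2) and induction give
$d(g^k(z),g^k(z'))\le e^{kNa}r\le\delta$. Hence $d(g^k(x),g^k(x'))\le3\delta$,
and (H1) applies.
\end{proof}

\section{Thin sets}\label{sec:thin}

Let $F$ be a set of nonempty words in the alphabet $\{1,\dots,q\}$, and write
$|w|$ for the length of a word $w$. A word or sequence is \emph{$F$-free} if no
block of consecutive symbols in it belongs to $F$.

\begin{lemma}[Miller]\label{lem:words}
If $1<\lambda<q$ and $\sum_{w\in F}\lambda^{-|w|}\le q/\lambda-1$, then
$\Sigma_q$ contains an $F$-free sequence.
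\end{lemma}

\begin{proof}
Let $c_n$ be the number of $F$-free words of length $n$, with $c_0=1$. We show
by induction that $c_{n+1}\ge\lambda c_n$. The earlier cases give
$c_{n-j}\le\lambda^{-j}c_n$ for $0\le j\le n$. Append one symbol to an $F$-free
word of length $n$. If the result is not $F$-free, it has the form $vw$ with
$w\in F$ and $v$ an $F$-free word of length $n+1-|w|$. Therefore
\[
 c_{n+1}\ge qc_n-\sum_{w\in F,\ |w|\le n+1}c_{n+1-|w|}
 \ge c_n\Big(q-\lambda\sum_{w\in F}\lambda^{-|w|}\Big)\ge\lambda c_n .
\]
So there are $F$-free words of every length. Center them at $0$ and pass to a
limit along a subsequence.
\end{proof}

\begin{definition}[Thin set]
A set $Y\subset\Sigma_q$ is \emph{thin} if there is $\lambda\in(1,q)$ with the
following property. For every $\eta>0$ there is a set of words $F$ such that
$\sum_{w\in F}\lambda^{-|w|}<\eta$ and no element of $Y$ is $F$-free.
\end{definition}

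A subset of a thin set is thin. So is the union of two thin sets: take the
larger $\lambda$ and the union of the two sets of words.

\begin{proposition}\label{pro:key}
If $Y\subset\Sigma_q$ is thin, then $E^+_{\sigma|\Sigma_q}(Y)$ is not thin.
\end{proposition}

\begin{proof}
Otherwise $Z=Y\cup E^+_{\sigma|\Sigma_q}(Y)$ is thin. By Lemma~\ref{lem:words}
there is then a set $F$ such that some sequence $x$ is $F$-free, while no
element of $Z$ is. The $F$-free sequences form a closed invariant set, so
$\overline{\cO^+_\sigma(x)}$ misses $Z$. In particular it misses $Y$. This means
that $x\in E^+_{\sigma|\Sigma_q}(Y)\subset Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
Let $R$ be a $(\theta,a,b)$-horseshoe. If $Y\subset W$ satisfies
\begin{equation}\label{eq:small}
 h(f,Y)<\theta\qquad\text{or}\qquad
 \dimH Y<\theta\Big(\frac1a+\frac1b\Big),
\end{equation}
then $Y\cap R$ is thin.
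\end{lemma}

\begin{proof}
Choose $s\in(0,\theta)$ so that \eqref{eq:small} still holds with $s$ in place
of $\theta$, and put $\lambda=e^{Ns}\in(1,q)$. In each case we cover $Y\cap R$
by nonempty sets $U_i\subset R$ and find a word $w_i$ that occurs in every point
of $U_i$. It then suffices to make $\sum_i\lambda^{-|w_i|}$ arbitrarily small.

If $h(f,Y)<s$, take the cover from (C2). By (H1), all points of $U_i$ have the
same symbols at the positions $0\le k<n_i/N$. These symbols form a word $w_i$
with $|w_i|\ge n_i/N$, so
\[
 \sum_i\lambda^{-|w_i|}\le\sum_ie^{-sn_i}<\eta .
\]

If $\dimH Y<t=s(1/a+1/b)$, take the cover from (C1) with $\eta\le\delta^t$, so
that $r_i\le\delta$. Put $T_i=\log(\delta/r_i)$. By Lemma~\ref{lem:symbols}, all
points of $U_i$ have the same symbols at the positions
$-T_i/(Nb)\le k\le T_i/(Na)$. These symbols form a word $w_i$ with
$|w_i|\ge\frac{T_i}N\big(\frac1a+\frac1b\big)-1$, so
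\[
 \sum_i\lambda^{-|w_i|}\le\lambda\sum_i(r_i/\delta)^t<\lambda\delta^{-t}\eta .
 \qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the hypothesis and \eqref{eq:young}, we have $h_\mu(f)>0$, and $A$ satisfies
\eqref{eq:small} whenever $\theta<h_\mu(f)$, $a>\chi^\ru(\mu)$, and
$b>|\chi^\rs(\mu)|$ are close enough to these three values. Let $R$ be a
$(\theta,a,b)$-horseshoe from Lemma~\ref{lem:horse}, with $g=f^N$. The set
$A'=\bigcup_{j=0}^{N-1}f^{-j}(A)$ has the same entropy and dimension as $A$, so
$A'\cap R$ is thin by Lemma~\ref{lem:small}. Since
\[
 \overline{\cO^+_f(x)}=\bigcup_{j=0}^{N-1}f^j\big(\overline{\cO^+_g(x)}\big),
\]
we have $E^+_{g|R}(A'\cap R)\subset E^+(A)$. Proposition~\ref{pro:key} therefore
shows that
\begin{equation}\label{eq:notthin}
 E^+(A)\cap R\ \text{ is not thin.}
\end{equation}
By Lemma~\ref{lem:small} again, $E^+(A)$ satisfies neither inequality in
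\eqref{eq:small}. That is,
\[
 h(f,E^+(A))\ge\theta\quad\text{and}\quad
 \dimH E^+(A)\ge\theta\Big(\frac1a+\frac1b\Big).
\]
Let $(\theta,a,b)\to(h_\mu(f),\chi^\ru(\mu),|\chi^\rs(\mu)|)$ and use
\eqref{eq:young}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
For Theorem~\ref{thm:A}, the variational principle gives measures
$\mu\in\Merg(W)$ with $h_\mu(f)>h(f,A)\ge0$ and $h_\mu(f)$ arbitrarily close to
$h(f|_W)$. They are hyperbolic, so Theorem~\ref{thm:B} gives
$h(f,E^+(A))\ge h(f|_W)$. The equalities follow from
$E^+(A)\subset I^+(A)\subset W$. For Theorem~\ref{thm:C}, apply
Theorem~\ref{thm:B} to ergodic measures of positive entropy whose dimensions
exceed $\dimH A$ and approach $\DD(f|_W)$.
\end{proof}

For Theorem~\ref{thm:D} we take the future of an orbit from one horseshoe and
its past from another, and we average over the past. This is a symbolic form of
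the slicing argument used in~\cite{CG}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
As $\dimH\mu>0$, the set $W$ is of saddle type, $\mu$ is hyperbolic, and
$h_\mu(f)>0$. In particular $d^\rs(W)>0$. Let $\nu\in\Merg(W)$ attain the
maximum that defines $d^\rs(W)$. Take $R$ as in the proof of
Theorem~\ref{thm:B}, and take a $(\theta',a',b')$-horseshoe $R'$ for $\nu$, with
integers $N'$ and $q'$. Letting the parameters tend to their limits, we see that
it suffices to prove
\begin{equation}\label{eq:goal}
 \dimH I^+(A)\ge\frac\theta a+\frac{\theta'}{b'} .
\end{equation}

Use the same small $\delta$ for both horseshoes. There is $L\ge1$ such that for
all $x,y\in W$ we can choose a point $z=z(x,y)\in W$ with
\[
 d(f^k(z),f^k(x))\le\delta,\qquad d(f^{-L-k}(z),f^{-k}(y))\le\delta
 \qquad\text{for all }k\ge0 .
\]
Indeed, given $\beta>0$, mixing and compactness provide $L$ such that any $y$ is
joined to any $x$ by a $\beta$-pseudo-orbit in $W$ of exactly $L$ steps. Extend
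it by the past of $y$ and the future of $x$, and apply the shadowing
lemma~\cite[Section~18.1]{KH} and local maximality. Since $\delta$ is small, $z$
lies on the stable manifold of $x$. Hence $x\in I^+(A)$ implies
$z(x,y)\in I^+(A)$ for every $y$.

Suppose that \eqref{eq:goal} fails. Then $\dimH I^+(A)<t=s/a+\theta'/b'$ for
some $s\in(0,\theta)$. Put $\lambda=e^{Ns}\in(1,q)$, and let $C\ge1$ be a
Lipschitz constant of $f^{-L}$. Cover $I^+(A)$ as in (C1) with
$\eta\le(\delta/C)^t$, so that $Cr_i\le\delta$. Keep only those $U_i$ that
contain a point $z(x,y)$ with $(x,y)\in R\times R'$. Apply
Lemma~\ref{lem:symbols} forwards in $R$ to the points $z(x,y)$, and backwards in
$R'$ to the points $f^{-L}(z(x,y))$. It shows that all pairs
$(x,y)\in R\times R'$ with $z(x,y)\in U_i$ have the same words
$w_i=x_0\dots x_{n_i-1}$ and $v_i=y_{1-m_i}\dots y_0$, where $n_i,m_i\ge1$ and
\[
 n_i\ge\frac{\log(\delta/r_i)}{Na},\qquad
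 m_i\ge\frac{\log(\delta/(Cr_i))}{N'b'} .
\]

For $y\in R'$ let $F_y=\{w_i\colon y_{1-m_i}\dots y_0=v_i\}$. If
$x\in I^+(A)\cap R$, then $z(x,y)$ lies in some $U_i$, so $x$ is not $F_y$-free.
For the uniform Bernoulli measure on $R'$, the mean of
$\sum_{w\in F_y}\lambda^{-|w|}$ is at most
\[
 \sum_i(q')^{-m_i}\lambda^{-n_i}
 \le\sum_i\Big(\frac{Cr_i}\delta\Big)^{\theta'/b'}
          \Big(\frac{r_i}\delta\Big)^{s/a}
 <\Big(\frac C\delta\Big)^t\eta .
\]
So this bound holds for some particular $y$. As $\eta$ is arbitrarily small,
$I^+(A)\cap R$ is thin, which contradicts \eqref{eq:notthin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
An Anosov surface diffeomorphism is topologically conjugate to a hyperbolic
toral automorphism~\cite{Fra,New}, so $M$ is a basic set. For a basic set $W$ on
a surface, $d^\rs(W)$ is the dimension of the intersection of $W$ with a local
stable manifold~\cite{MM}. Hence $d^\rs(M)=1$, and Theorem~\ref{thm:D} applies.
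\end{proof}

\end{document}
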